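\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Ebar}{\overline{\Emb}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\config}{\operatorname{C}}
\newcommand{\excess}{\operatorname{e}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
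\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Splitting the Taylor Tower of Embedding Functors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\to N$ be an immersion of smooth manifolds. We study how the layers are attached to one another in the orthogonal calculus tower of $V\mapsto\Sigma^\infty_+\Ebar(M,N\times V)$. If $\dim V\ge 2$, we show that $p$-adically the tower is a product of $p-1$ towers, which separate the layers according to their degree modulo $p-1$. Rationally it is the product of its layers. Nothing is assumed about the tangent bundle or the fundamental group of $N$. For an embedded $M$ it follows that the $n$-th stage splits as a spectrum at every prime $p>n$, and we show that this bound is sharp for every $p$ and $V$. We also prove a version for the unstable tower. The proofs rest on a formula for the Taylor polynomials, valid for all $N$, in terms of configuration spaces indexed by graphs.
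\end{abstract}

\maketitle

\section{Introduction}
Fix smooth manifolds $M$ and $N$, of dimensions $m$ and $d$, and an immersion $h\colon M\to N$. We assume that $M$ is tame, that is, the interior of a compact manifold. For a Euclidean space $V$, whose dimension we always denote by $v$, let $\Ebar(M,N\times V)$ be the homotopy fiber over $h\times 0$ of the inclusion of embeddings into immersions. Put
$$F(V)=\Sigma^\infty_+\Ebar(M,N\times V).$$
Weiss' orthogonal calculus~\cite{WeissOrth} approximates $F$ by a tower of polynomial functors $P_nF$, with homogeneous layers $D_nF$. The bottom stage $P_0F=D_0F$ is the sphere spectrum. Arone~\cite{Arone} identified the other layers, for tame stably parallelizable $N$, with the twisted cohomology of certain spaces of forests. To pass from the layers to the embedding space, one must know how they are attached to each other. This is the question that we take up.

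For long knots in Euclidean space, Vassiliev conjectured that the analogous filtration splits stably~\cite{Vassiliev}. The rational form of his conjecture was proved in~\cite{LTV}. Arone, Lambrechts and Voli\'c~\cite{ALV} proved that the orthogonal tower splits rationally for any $M$, when the target is a Euclidean space of large dimension. The codimension needed for such results was later lowered to two~\cite{TW, FTW}. These arguments go through the formality of the little disks operad. Boavida de Brito and Horel~\cite{BH} used Galois symmetries of that operad to obtain $p$-local vanishing of differentials for long knots.

Our main result holds for an arbitrary $N$, and it concerns the spectra themselves rather than their homology. Write $\Sph_p$ for the $p$-complete sphere spectrum. Smashing with it tensors homotopy groups with $\Z_p$.

\begin{theorem}\label{T: Main}
Suppose that $\dim V\ge 2$.
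\begin{enumerate}
\item For every prime $p$, the tower $\{\Sph_p\wedge P_nF(V)\}_{n\ge0}$ is a product of $p-1$ towers, indexed by $i\in\Z/(p-1)$. The $n$-th layer of the $i$-th tower is $\Sph_p\wedge D_nF(V)$ if $n\equiv i$, and is contractible otherwise.
\item The tower $\{H\Q\wedge P_nF(V)\}_{n\ge 0}$ is the product of its layers.
\end{enumerate}
\end{theorem}

In particular there is an equivalence
\begin{equation}\label{E: Split}
\Sph_p\wedge P_nF(V)\simeq\bigvee_{j=0}^n\Sph_p\wedge D_jF(V)
\end{equation}
for all primes $p>n+1$. If $h$ is an embedding, then the basepoint splits off $D_0F$, and \eqref{E: Split} holds for all $p>n$.

Every spectrum $E$ gives a spectral sequence whose $n$-th column is $E_*D_nF(V)$. We index it so that $d^r$ goes from column $n$ to column $n+r$. Let $w_r$ be the largest integer $w$ such that $u^r=1$ for all $u\in(\Z/w)^\times$. Thus $w_r=2$ for odd $r$, while $w_2=24$ and $w_4=240$.

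\begin{corollary}\label{C: Differentials}
Suppose that $\dim V\ge2$. If $E$ is $p$-local, then $d^r=0$ unless $p-1$ divides $r$. If $E=H\Z$, then $w_rd^r=0$ for all $r\ge1$.
\end{corollary}

\begin{corollary}\label{C: Homology}
Suppose that $v\ge 2$ and $2m+1<d+v$. Then
$$H_*(\Ebar(M,N\times V);\Q)\cong\bigoplus_{n\ge0}H_*(D_nF(V);\Q).$$
\end{corollary}

\begin{remark}
For tame stably parallelizable $N$, the right hand side is given by the main theorem of~\cite{Arone}. It then depends only on $d+v$ and on the homotopy type of the map $h$. Note also that for $v=2$ the inequality says $d\ge 2m$. In this range every immersion of $M$ in $N\times\R^2$ is regularly homotopic to an immersion in $N$, so the corollary applies at every basepoint.
\end{remark}

The modulus $p-1$, and the bound $p>n$, cannot be improved.

\begin{proposition}\label{P: Sharp}
For every prime $p$ and every $v\ge 2$ there is a closed submanifold $M\subset N=\R^d$, with $2m+1<d+v$, such that in mod $p$ homology the differential $d^{p-1}$ from column $1$ to column $p$ is nonzero.
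\end{proposition}

There is a parallel result for homotopy groups.

\begin{theorem}\label{T: Unstable}
Suppose that $h$ is an embedding and $\dim V\ge3$. Consider the Taylor tower of the space-valued functor $\Ebar(M,N\times -)$, evaluated at $V$, and those differentials in its homotopy spectral sequences that land in degrees $\ge4$.
\begin{enumerate}
\item With $\Z/p$ coefficients, $d^r=0$ unless $p-1$ divides $r$.
\item With rational coefficients they all vanish, if $N$ is tame and simply connected.
\end{enumerate}
\end{theorem}

Rational collapse of the unstable tower was conjectured in~\cite{ALV} for Euclidean targets. For those targets the rational homotopy type has since been determined in~\cite{FTW}.

\begin{remark}
Our method needs the factor $\R^2$ in the target, and we prove no splitting without it. Nor do we decide Vassiliev's conjecture for knots at small primes: the manifolds in Proposition~\ref{P: Sharp} have large dimension.
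\end{remark}

The proofs are based on a formula for $P_nF$, which needs a few definitions. For a finite graph $G$ with vertex set $S$, let $\config_G(V)\subset V^S$ be the space of maps that take different values at adjacent vertices. The {\em excess} of $G$ is $\excess(G)=|S|-|\pi_0G|$. It is the excess, in the sense of~\cite{Arone}, of the partition of $S$ into components.

Let $\calO_k$ be the poset of open sets $U\subset M$ that are disjoint unions of at most $k$ open balls, on each of which $h$ is injective. Let $\calP(U)$ be the space of regular homotopies $\gamma_t\colon U\to N$ such that $\gamma_0=h$ and every $\gamma_t$ is injective on each component of $U$. A singular simplex $s$ of $\calP(U)$ determines a graph $G(s)$. Its vertices are the components of $U$. Two of them are adjacent if their images under $\gamma_1$ meet, for some $\gamma$ in the image of $s$.

\begin{theorem}\label{T: Polynomials}
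For every $N$, every $V$ and every $k\ge 2n+1$ there is a natural equivalence
$$P_nF(V)\simeq\holim_{U\in\calO_k}\ \hocolim_{s\colon\Delta^q\to\calP(U)}\ \holim_{\substack{H\subset G(s)\\ \excess(H)\le n}}\Sigma^\infty_+\config_H(V).$$
\end{theorem}

A description of the Taylor polynomials without a parallelizability assumption was left open in~\cite{Arone}.

Here is how the argument goes. To embed $U$ in $N\times V$, map it to $N$ and put each component at a constant height in $V$. Two components need different heights exactly when their images in $N$ meet. This construction is strictly functorial in $U$, even when several balls are included in one. Therefore $F$ is obtained by applying an exact functor to the single diagram $G\mapsto\Sigma^\infty_+\config_G(V)$, which does not involve $M$ or $N$. For $V=\C$ this is a diagram of algebraic varieties defined over $\Q$. A field automorphism of $\C$ acts on it $p$-adically, with weight $n$ on the $n$-th layer, and the eigenspaces give the splitting.

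For zero-dimensional $M$, our decomposition by graphs is essentially that of Wiltshire-Gordon~\cite{WG}. The use of Galois automorphisms as Adams operations goes back to Sullivan~\cite{Sullivan}. It was applied to formality with torsion coefficients in~\cite{CH} and to knot spaces in~\cite{BH}, and our weight argument follows these papers.

{\bf Section by section outline}: Section~\ref{S: Preliminaries} lists the facts from the two calculi that we use. In Section~\ref{S: Graphs} we filter functors on graphs by excess, and identify the filtration for configuration spaces. Section~\ref{S: Model} constructs the model for embeddings and proves Theorem~\ref{T: Polynomials}. In Section~\ref{S: Galois} we split the diagram of configuration spaces. Section~\ref{S: Proof} contains the proofs of the main theorem, its corollaries and Proposition~\ref{P: Sharp}. The last section treats the unstable tower.

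\section{Preliminaries}\label{S: Preliminaries}
\subsection{Spaces and spectra}
Diagrams and natural transformations are understood to be homotopy coherent, and all fibers are homotopy fibers. An embedding of a noncompact manifold means an injective immersion, with the compact-open $C^\infty$ topology. For tame manifolds this gives the usual homotopy type. A spectrum is {\em $c$-connective} if it has no homotopy below degree $c$.

\subsection{Orthogonal calculus}\label{S: Orthogonal}
We use the following facts from~\cite{WeissOrth} and its erratum.
\begin{enumerate}
\item The functor $V\mapsto\Sigma^\infty S^{nV}$ is homogeneous of degree $n$.
\item Polynomial functors of degree $\le n$ are closed under homotopy limits. Spectrum-valued ones are also closed under homotopy colimits.
\item $P_n$ commutes with finite homotopy limits and with the shift $V\mapsto W\oplus V$.
\item A natural transformation that is $((n+1)v-c)$-connected for all large $v$, where $c$ is a constant, induces an equivalence on $P_n$.
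\end{enumerate}

\subsection{Embedding calculus}\label{S: Embedding}
Let $\Phi$ be a contravariant functor on $\calO_k$ that inverts the inclusions that are bijective on components. Put $T_k\Phi=\holim_{\calO_k}\Phi$. The balls on which $h$ is injective form a basis of $M$, so this is the $k$-th approximation of embedding calculus~\cite{WeissEmb, Pryor}.

By the description of the layers in~\cite[Section 9]{WeissEmb}, $T_k\Phi$ has a finite tower whose $j$-th fiber, for $0\le j\le k$, consists of sections over a finite CW pair of dimension $jm$. The coefficients are total fibers of $j$-cubes of values of $\Phi$. Finiteness of the pair is where we use that $M$ is tame. Hence, for spectrum-valued $\Phi$, the operator $T_k$ commutes with smash products and lowers connectivity by at most $k(m+1)$.

We need two convergence theorems. If $2m+1<d+v$, then by~\cite{WeissHom} the map
\begin{equation}\label{E: Convergence}
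F(V)\longrightarrow T_k\Sigma^\infty_+\Ebar(-,N\times V)
\end{equation}
has connectivity at least $(k+1)\left(\frac{d+v-1}{2}-m\right)$, up to an additive constant. If $d+v-m\ge3$, then the corresponding map for the space $\Ebar(M,N\times V)$ has connectivity at least $k(d+v-m-2)+1-m$, by~\cite{GK, GW}.

\section{Graphs}\label{S: Graphs}
Graphs are finite, without loops or multiple edges. A {\em morphism} of graphs is a map of vertex sets that takes adjacent vertices to adjacent vertices. It may identify non-adjacent vertices. The notation $H\subset G$ always means that $H$ has the same vertices as $G$. A {\em graph functor} is a contravariant functor from graphs to spectra, or to spaces when we say so. The main example is
$$\calK_V(G)=\Sigma^\infty_+\config_G(V).$$

\begin{definition}
For a graph functor $K$, let
$$\tau_nK(G)=\holim_{\substack{H\subset G\\ \excess(H)\le n}}K(H),$$
and let $\ell_nK$ be the fiber of $\tau_nK\to\tau_{n-1}K$, where $\tau_{-1}K=*$.
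\end{definition}

These are again graph functors. Indeed, let $f\colon G\to G'$ be a morphism and $H\subset G$. The images of the edges of $H$ form a subgraph $f(H)\subset G'$, and $f$ is a morphism $H\to f(H)$. The excess is the dimension of the span of the vectors $i-j\in\R^S$, for $ij$ an edge, so $\excess(f(H))\le\excess(H)$. Restriction along $H\mapsto f(H)$ now gives the map $\tau_nK(G')\to\tau_nK(G)$.

There are compatible maps $K\to\tau_nK$, which are equivalences at $G$ when $n\ge\excess(G)$. Both $\tau_n$ and $\ell_n$ are objectwise finite homotopy limits. So they commute with smash products, mapping telescopes and $p$-completion.

\begin{proposition}\label{P: GraphTower}
For each $G$, the tower $\{\tau_n\calK_V(G)\}_n$ is the Taylor tower of the functor $V\mapsto\calK_V(G)$.
\end{proposition}
\begin{proof}
For $H\subset G$, let $c_H$ be the total fiber of the cube $H'\mapsto\calK_V(H')$, where $H'\subset H$. This is the cube of intersections of the open sets $\{x_i\ne x_j\}\subset V^S$, indexed by the edges of $H$. Their union is the complement of the linear subspace $V^{\pi_0H}$. So the total cofiber is $\Sigma^\infty S^{\excess(H)V}$, naturally in $V$. The total fiber $c_H$ is a desuspension of it, and is therefore homogeneous of degree $\excess(H)$.

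Let $\mathcal A$ be a family of subgraphs of $G$ that is closed under taking subgraphs, and let $H$ be maximal in $\mathcal A$. There is a fibration sequence
$$c_H\longrightarrow\holim_{\mathcal A}\calK_V\longrightarrow\holim_{\mathcal A\setminus\{H\}}\calK_V.$$
Add the subgraphs one at a time. We find that $\tau_n\calK_V(G)$ is an iterated extension of homogeneous functors of degree $\le n$. We also find that the fiber of $\calK_V(G)\to\tau_n\calK_V(G)$ is an iterated extension of homogeneous functors of degree $>n$. This proves the proposition.
\end{proof}

\begin{lemma}\label{L: Layers}
Let $v\ge2$. The spectrum $\ell_n\calK_V(G)$ is finite. Its homology is free, is concentrated in degree $n(v-1)$, and is canonically isomorphic to $H_{n(v-1)}(\config_G(V))$. The ring $H^*(\config_G(V))$ is generated by the classes $\omega_{ij}$ pulled back along the maps $x_i-x_j\colon\config_G(V)\to V\setminus 0$, for $ij$ an edge.
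\end{lemma}
\begin{proof}
Finiteness follows from the previous proof. For the rest we use the standard induction on the number of edges. If there are none, then $\calK_V(G)$ is the sphere spectrum. Otherwise let $a=ij$ be an edge. The locus $x_i=x_j$ in $\config_{G-a}(V)$ is $\config_{G/a}(V)$, and it has normal bundle $V$. Its tubular neighborhood can be defined in terms of distances. So there is a cofibration sequence, natural in $V$,
$$\calK_V(G)\longrightarrow\calK_V(G-a)\longrightarrow S^V\wedge\calK_V(G/a).$$
By Proposition~\ref{P: GraphTower}, $\ell_n\calK_V(G)$ is an extension of $\ell_n\calK_V(G-a)$ by $S^{v-1}\wedge\ell_{n-1}\calK_V(G/a)$. By induction both have free homology concentrated in degree $n(v-1)$.

Let $R$ be the fiber of $\calK_V(G)\to\tau_{n-1}\calK_V(G)$. The layers lie in strictly increasing degrees, so both maps $\ell_n\calK_V(G)\leftarrow R\to\calK_V(G)$ are isomorphisms on $H_{n(v-1)}$.

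Finally, by induction the restriction from $H^*(\config_{G-a}(V))$ to $H^*(\config_{G/a}(V))$ is onto. The connecting map of the cofibration sequence takes $\omega_{ij}y$ to the restriction of $y$, up to sign. Thus $H^*(\config_G(V))$ is spanned by the classes $y$ and $\omega_{ij}y$, with $y$ coming from $G-a$.
\end{proof}

The isomorphism in the lemma was defined using only the operators $\tau_n$. So it commutes with any natural self-map of $\calK_V$, or of $E\wedge\calK_V$ for $E=\Sph_p$ or $H\F_p$.

\section{A model for spaces of embeddings}\label{S: Model}
Let $U\in\calO_k$, and recall $\calP(U)$ and $G(s)$ from the introduction. If $s'$ is a face or a degeneracy of $s$, then $G(s')\subset G(s)$.

\begin{definition}
For a graph functor $K$, with values in spaces or spectra, let $\calE_U(K)=\hocolim_sK(G(s))$ be the realization of the simplicial object
$$[q]\longmapsto\coprod_{s\colon\Delta^q\to\calP(U)}K(G(s)).$$
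\end{definition}

This is a contravariant functor of $U$. To see this, let $U'\subset U$, and suppose that two components of $U'$ are adjacent in $G(s|_{U'})$. They cannot lie in one component of $U$, because each $\gamma_1$ is injective there. So they lie in adjacent components. Thus $\pi_0U'\to\pi_0U$ is a morphism of graphs $G(s|_{U'})\to G(s)$, and it induces $\calE_U(K)\to\calE_{U'}(K)$.

Regard a point $x\in\config_{G(s)}(V)$ as a locally constant map $U\to V$. For $\gamma$ in the image of $s$, the path $t\mapsto(\gamma_t,tx)$ is a regular homotopy from $h\times0$ to an embedding of $U$ in $N\times V$. This defines a map, natural in $U$ and $V$,
\begin{equation}\label{E: Model}
\calE_U(\config_{(-)}(V))\longrightarrow\Ebar(U,N\times V).
\end{equation}

\begin{proposition}\label{P: Model}
The map \eqref{E: Model} is a weak equivalence. Moreover, for every $K$ the functor $U\mapsto\calE_U(K)$ inverts inclusions that are bijective on components.
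\end{proposition}
\begin{proof}
Let $S=\pi_0U$. For a graph $G$ on $S$, let $\calP_G\subset\calP(U)$ consist of those $\gamma$ for which distinct non-adjacent components have disjoint images under $\gamma_1$. A simplex $s$ lies in $\calP_G$ if and only if $G(s)\subset G$. We claim that
\begin{equation}\label{E: Coend}
\calE_U(K)\simeq\hocolim_{G\subset G'}\ \calP_G\times K(G'),
\end{equation}
with a smash product in the case of spectra. The pairs are ordered so that $G$ increases and $G'$ decreases. To prove the claim, replace $\calP_G$ by its singular set and fix a simplex $s$. Its contribution is the homotopy colimit of $K(G')$ over the pairs $G(s)\subset G\subset G'$. For fixed $G'$, the possible $G$ form a contractible poset. The remaining poset of graphs $G'$ has the terminal object $G(s)$. So the contribution is $K(G(s))$, as claimed.

Choose a center in each component of $U$. Replacing $U$ by the set of centers, we define in the same way spaces $\calP^0_G\subset\calP^0$ and an object $\calE^0(K)$. Thus $\calP^0$ is a based path space of $N^S$. The subspace $\calP^0_G$ consists of the paths that end in the open set $N^S_G$ where non-adjacent coordinates are different.

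Let $I$ be the product of the spaces $\Emb(U_i,N)$ over the components $U_i$ of $U$. Let $I_G\subset I$ be the subspace where non-adjacent components have disjoint images. By shrinking the balls, the derivative at the centers identifies $I$ with the $S$-th power of the bundle of $m$-frames of $N$, up to weak equivalence. It identifies $I_G$ with the restriction of this bundle to $N^S_G$. Therefore $I_G\to I$ and $N^S_G\to N^S$ have the same homotopy fiber. This says that $\calP_G\to\calP^0_G$ is a weak equivalence. By \eqref{E: Coend}, so is $\calE_U(K)\to\calE^0(K)$. The second assertion follows, on choosing the centers in the smaller open set.

Now let $Y\subset\calP^0\times V^S$ be the set of pairs $(\gamma,x)$ for which the points $(\gamma_1(i),x_i)$ of $N\times V$ are distinct. The sets $\calP^0_G\times\config_{G'}(V)$, for $G\subset G'$, form an open cover of $Y$. The indices of the sets containing a given point have a smallest element. Hence the homotopy colimit of the cover, which is $\calE^0(\config_{(-)}(V))$, is weakly equivalent to $Y$. Since $V$ is contractible, $Y\simeq\Ebar(S,N\times V)$. Finally, restriction to the centers is a weak equivalence $\Ebar(U,N\times V)\to\Ebar(S,N\times V)$, by the same shrinking argument. These equivalences are compatible with \eqref{E: Model}.
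\end{proof}

For a spectrum-valued graph functor $K$, put
$$\Theta_k(K)=\holim_{U\in\calO_k}\calE_U(K).$$
By Section~\ref{S: Embedding}, the functor $\Theta_k$ is exact, commutes with smash products, and lowers connectivity by at most $k(m+1)$. Theorem~\ref{T: Polynomials} asserts that $P_nF(V)\simeq\Theta_k(\tau_n\calK_V)$.

\begin{proof}[Proof of Theorem~\ref{T: Polynomials}]
By Proposition~\ref{P: GraphTower} and fact (2) of Section~\ref{S: Orthogonal}, the functor $V\mapsto\Theta_k(\tau_n\calK_V)$ is polynomial of degree $\le n$. Proposition~\ref{P: Model} gives natural maps
$$F(V)\longrightarrow\Theta_k(\calK_V)\longrightarrow\Theta_k(\tau_n\calK_V).$$
The first is \eqref{E: Convergence}. Since $k+1\ge2(n+1)$, it is $((n+1)v-c)$-connected for large $v$. By Lemma~\ref{L: Layers}, the fiber of $\calK_V\to\tau_n\calK_V$ is $(n+1)(v-1)$-connective, so the second map satisfies an estimate of the same form. The theorem follows from fact (4).
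\end{proof}

The equivalences are compatible as $n$ and $k$ vary. In particular $D_nF(V)\simeq\Theta_k(\ell_n\calK_V)$ for $k\ge2n+1$.

\section{Galois symmetries}\label{S: Galois}
Fix a prime $p$, and write $\widehat\calK=\Sph_p\wedge\calK_\C$. Since $\calK_\C(G)$ is finite, $\widehat\calK(G)$ is its $p$-completion.

\begin{proposition}\label{P: Galois}
For every $u\in\Z_p^\times$ there is a natural self-map $\psi_u$ of the graph functor $\widehat\calK$ that acts on $H_n(\config_G(\C);\Z_p)$ as multiplication by $u^n$.
\end{proposition}
\begin{proof}
The space $\config_G(\C)$ is the set of complex points of the scheme
$$X_G=\operatorname{Spec}\C[x_i: i\in S]\left[(x_i-x_j)^{-1}: ij\text{ an edge}\right].$$
These schemes, and the maps induced by morphisms of graphs, are defined over $\Q$. So a field automorphism $\sigma$ of $\C$ acts on the whole diagram $G\mapsto X_G$.

Let $B$ be a spectrum with finitely many nonzero homotopy groups, all of them finite $p$-groups. Let $\Gamma(G;B)$ be the spectrum of maps from the \'etale homotopy type of $X_G$ to $B$. It is functorial for all maps of schemes, so $\sigma$ acts on it. The comparison theorem~\cite{AM, Friedlander} gives an equivalence $\Gamma(G;B)\simeq\map(\calK_\C(G),B)$, natural in $G$ and $B$.

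Write $\Sph_p=\holim_jB_j$, where $B_j$ is the $j$-th Postnikov section of the mod $p^j$ Moore spectrum. In the limit, $\sigma$ acts naturally on $\map(\calK_\C(G),\Sph_p)$. Applying $\map(-,\Sph_p)$ once more, we get a natural self-map of $\widehat\calK$. By naturality for the maps $B_j\to H\Z/p^j$, its effect on mod $p^j$ cohomology is the usual action of $\sigma$ on \'etale cohomology.

This action is multiplicative. On $H^1(\C\setminus0;\Z_p)$ it is given by the cyclotomic character or its inverse, according to convention. This character is onto $\Z_p^\times$, so we may choose $\sigma$ to act there by $u$. It then multiplies each $\omega_{ij}$ by $u$, and the proposition follows from Lemma~\ref{L: Layers}.
\end{proof}

\begin{lemma}\label{L: Scalar}
The self-map of the graph functor $H\Z\wedge\ell_n\widehat\calK$ induced by $\psi_u$ is homotopic to multiplication by $u^n$.
\end{lemma}
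\begin{proof}
By Lemma~\ref{L: Layers}, the values of this functor are Eilenberg--Mac~Lane spectra, all in degree $n$. A natural self-map of such a functor is determined up to homotopy by its effect on $\pi_n$.
\end{proof}

\begin{proposition}\label{P: GraphSplitting}
There are decompositions of graph functors
$$\widehat\calK\simeq\prod_{i=0}^{p-2}K^{(i)},\qquad H\Q\wedge\calK_\C\simeq\prod_{j\ge0}Q_j,$$
such that $\ell_nK^{(i)}\simeq*$ unless $n\equiv i \pmod{p-1}$, and $\ell_nQ_j\simeq*$ unless $n=j$.
\end{proposition}
\begin{proof}
Choose an integer $g\ge2$ that generates $(\Z/p)^\times$, and put $\psi=\psi_g$. Let $K^{(i)}$ be the objectwise $p$-completion of the mapping telescope of
$$e_i=\prod_{0\le j\le p-2,\ j\ne i}(\psi-g^j)\colon\widehat\calK\longrightarrow\widehat\calK.$$
On $H_n(\config_G(\C);\F_p)$ the map $e_i$ is invertible if $n\equiv i$, and is zero otherwise. So $\widehat\calK\to\prod_iK^{(i)}$ is objectwise a mod $p$ homology isomorphism of connective $p$-complete spectra, and hence an equivalence. The functor $\ell_nK^{(i)}$ is the completed telescope of $e_i$ on $\ell_n\widehat\calK$. If $n\not\equiv i$, it has no mod $p$ homology by Lemma~\ref{L: Scalar}, so it is contractible.

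For the rational statement, start from $\widehat\calK[1/p]=H\Q_p\wedge\calK_\C$. Let $Q'_j$ be the telescope of a sequence in which every map $\psi-g^n$ with $n\ne j$ occurs infinitely often. The numbers $g^n$ are distinct. Hence $\widehat\calK[1/p]\to\prod_jQ'_j$ is an equivalence, $\ell_nQ'_j\simeq*$ for $n\ne j$, and $Q'_j(G)$ is the Eilenberg--Mac~Lane spectrum of $H_j(\config_G(\C);\Q_p)$ in degree $j$.

Let $Q_j$ be the corresponding Eilenberg--Mac~Lane functor with coefficients in $\Q$. A $\Q$-linear retraction $\Q_p\to\Q$ exhibits $Q_j$ as a retract of $Q'_j$, so $\ell_nQ_j\simeq*$ for $n\ne j$. The composite $H\Q\wedge\calK_\C\to\prod Q'_j\to\prod Q_j$ is an isomorphism on homotopy groups.
\end{proof}

\begin{remark}
The rational decomposition also follows from Brieskorn's theorem~\cite{Brieskorn}. The forms $d\log(x_i-x_j)$ generate a subalgebra of the de Rham complex of $\config_G(\C)$ that maps isomorphically to cohomology, and this subalgebra is natural in $G$. With either proof, we recover the splitting theorem of~\cite{ALV} without using operad formality.
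\end{remark}

\section{Proof of the main theorem}\label{S: Proof}
\begin{proof}[Proof of Theorem~\ref{T: Main}]
Write $V=W\oplus\C$. By fact (3) of Section~\ref{S: Orthogonal}, we may replace $N$ with $N\times W$ and assume that $V=\C$. For $k\ge2n+1$, Theorem~\ref{T: Polynomials} and Proposition~\ref{P: GraphSplitting} give
$$\Sph_p\wedge P_nF(\C)\simeq\Theta_k(\tau_n\widehat\calK)\simeq\prod_{i=0}^{p-2}\Theta_k(\tau_nK^{(i)}).$$
These equivalences are compatible in $n$ and $k$, and for fixed $n$ each factor is independent of $k\ge2n+1$. Passing to the limit over $k$, we obtain a decomposition of the whole tower. The $n$-th layer of the $i$-th factor is $\Theta_k(\ell_nK^{(i)})$, which is contractible unless $n\equiv i$. So for $n\equiv i$ it is all of $\Sph_p\wedge D_nF(\C)$. This proves (1). The same argument with the functors $Q_j$ proves (2).
\end{proof}

We keep the reduction to $V=\C$ for the two corollaries.

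\begin{proof}[Proof of Corollary~\ref{C: Differentials}]
Smashing the tower with $\Sph_p$ tensors the spectral sequence with $\Z_p$, which is faithfully flat over $\Z_{(p)}$. So the first assertion follows from Theorem~\ref{T: Main}.

For the second, each $\psi_u$ acts on the spectral sequence for $\Z_p$-homology. By Lemma~\ref{L: Scalar} it acts on column $n$ as the scalar $u^n$. Since it commutes with the $\Z_p$-linear map $d^r$, we get $(u^r-1)d^r=0$. The elements $u^r-1$ generate the ideal $w_r\Z_p$. Thus the image of $w_rd^r$ vanishes after tensoring with $\Z_p$, for every $p$, and so it is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: Homology}]
A graph with at most $k$ vertices has excess at most $k$. Therefore
$$H_q(\Theta_k(\calK_\C);\Q)\cong\bigoplus_{n}\pi_q\Theta_k(Q_n)$$
is a finite sum, and the isomorphism is compatible as $k$ varies. Fix $q$. By \eqref{E: Convergence} there is a $k_0$ such that the left side is constant for $k\ge k_0$, with value $H_q(F(\C);\Q)$. Then every summand is constant for $k\ge k_0$ as well. For large $k$, the $n$-th summand is $H_q(D_nF(\C);\Q)$.
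\end{proof}

For sharpness, we force a differential by the instability condition on Steenrod operations. Arguments of this kind, for the Goodwillie tower of a loop space, are due to Kuhn~\cite{Kuhn}.

\begin{proof}[Proof of Proposition~\ref{P: Sharp}]
Put $m=v+2p$ and $d=2m+2-v=v+4p+2$. Let
$$M=M_1\sqcup M_2,\qquad M_1=\C P^p\times S^v,\qquad M_2=S^m.$$
This manifold embeds in $\R^d$, and $d+v=2m+2$.

We use the following description of the layers for a Euclidean target, from the introduction of~\cite{Arone}. For $n\ge1$, the spectrum $D_nF(V)$ has a finite filtration whose quotients have the form
$$\map_*\left((M^{n+i}/\Delta^{n+i}M)\wedge T_\Lambda,\ \Sigma^\infty S^{n(d+v)}\right)^{\Sigma_\Lambda},\qquad 1\le i\le n.$$
Here $\Delta^{n+i}M$ is the fat diagonal, $T_\Lambda$ is a wedge of $n$-spheres, and $\Sigma_\Lambda$ is a subgroup of $\Sigma_{n+i}$. For $n=1$ there is one quotient, with $T_\Lambda=S^1$ and $\Sigma_\Lambda=\Sigma_2$.

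Since $n(d+v-1)-2nm=n$, the layer $D_nF(V)$ is $n$-connective. Moreover $F(V)\simeq\holim_nP_nF(V)$. This follows from \eqref{E: Convergence} and Theorem~\ref{T: Polynomials} by exchanging the limits over $k$ and $n$. So the fiber of $F(V)\to P_nF(V)$ is $(n+1)$-connective.

The components $M_1\times M_2$ and $M_2\times M_1$ of $M^2$ contribute to $D_1F(V)$ the wedge summand $\map((M_1\times M_2)_+,\Sigma^\infty S^{2m+1})$. By Atiyah duality this is a Thom spectrum of the stable normal bundle of $M_1\times M_2$, with mod $p$ Thom class $x$ in degree $1$. If $c$ generates $H^2(\C P^p;\F_p)$, then
$$\mathrm P^1x=-(p+1)c^{p-1}x\ne0,$$
where $\mathrm P^1$ means $\operatorname{Sq}^2$ if $p=2$. The basepoint splits $D_1F(V)$ off $P_1F(V)$, so we may regard $x$ as a class on $P_1F(V)$.

The operation $\mathrm P^1$ vanishes on one-dimensional classes of a space. Hence $\mathrm P^1x$ maps to zero in $H^{2p-1}(F(V);\F_p)$. By the connectivity estimate, it already maps to zero in $H^{2p-1}(P_{2p-2}F(V);\F_p)$. Dually, some homology differential $d^r$ out of column $1$ is nonzero, with $r\le2p-3$. By Corollary~\ref{C: Differentials}, $r=p-1$.
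\end{proof}

\section{The unstable tower}\label{S: Unstable}
In this section $h$ is an embedding. Part (1) of Theorem~\ref{T: Unstable} is vacuous for $p=2$, so let $p$ be odd, and let $g$ generate $(\Z/p)^\times$. We use $\R^3$ in place of $\C$ because its configuration spaces are simply connected.

\begin{lemma}\label{L: SpaceLevel}
The space-valued graph functor $L(G)=\config_G(\R^3)^\wedge_p$ has a natural self-map $\psi$ that acts on $H_{2n}(L(G);\F_p)$ by $g^n$.
\end{lemma}
\begin{proof}
For a singular simplex $s$ of $\R^S$, let $G_s\subset G$ consist of the edges $ij$ such that the $i$-th and $j$-th coordinates agree somewhere on $s$. The open cover argument of Proposition~\ref{P: Model} gives an equivalence, natural in $G$,
$$\config_G(\R\times\C)\simeq\hocolim_s\config_{G_s}(\C).$$
The automorphism $\sigma$ of Proposition~\ref{P: Galois}, chosen for $u=g$, acts naturally on the $E_\infty$-algebra of $\overline\F_p$-cochains of each $\config_{G_s}(\C)$. So it acts on that of $\config_G(\R^3)$. The latter space is simply connected and of finite type. By Mandell's theorem~\cite{Mandell}, its $p$-completion is recovered functorially from this algebra. This defines $\psi$.

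If $G$ is a single edge, the homotopy colimit presents $S^2$ as the unreduced suspension of $\config_G(\C)\simeq S^1$, so $\psi$ acts on $H^2$ by $g$. The general case follows from Lemma~\ref{L: Layers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: Unstable}]
Write $V=W\oplus\R^3$, and do calculus in the variable $W$. Put
$$X_U(W)=\Ebar(U,N\times W\times\R^3),\qquad Z_U(W)=X_U(W)^\wedge_p.$$
By general position these spaces are $(\dim W+1)$-connected.

Apply Proposition~\ref{P: Model} to the target $N\times W$. The construction $\calE_U$ is functorial for simplices of linear isometries $W\to W'$, since these do not change the graphs $G(s)$. It identifies $Z_U(W)$ with $\calE_U(L)^\wedge_p$. So $\psi$ acts on $Z_U(W)$, naturally in $U$ and $W$. The action is pointed: the constant path at $h$ has a graph without edges, and $L$ of such a graph is contractible.

By Proposition~\ref{P: GraphTower} and the argument for Theorem~\ref{T: Polynomials}, the Taylor tower of $\Sigma^\infty_+X_U$ is $\{\calE_U(\tau_n\calK_{\R^3})\}_n$. As in Lemma~\ref{L: Scalar}, it follows that $\psi$ acts as the scalar $g^n$ on $H\F_p\wedge D_n\Sigma^\infty Z_U$.

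We pass from stable to unstable layers by the resolution of~\cite{AK}. Let $Q=\Omega^\infty\Sigma^\infty$. For a $c$-connected space $Z$, with $c\ge1$, the map $Z\to\operatorname{Tot}^nQ^{\bullet+1}Z$ is at least $(n+1)c$-connected. By facts (3) and (4) of Section~\ref{S: Orthogonal}, $D_nZ_U$ is therefore a finite homotopy limit of the spaces $\Omega^\infty D_n\Sigma^\infty Q^jZ_U$. By the iterated Snaith splitting, $\Sigma^\infty Q^jZ$ is naturally a wedge of spectra $(\Sigma^\infty Z^{\wedge a})_{h\Gamma}$, where $\Gamma\subset\Sigma_a$, with finitely many for each $a$. After reduction mod $p$, the $n$-th layer of such a summand is
$$\Bigl(\bigvee_{\substack{n_1+\dots+n_a=n\\ n_i\ge1}}D_{n_1}\Sigma^\infty Z_U\wedge\dots\wedge D_{n_a}\Sigma^\infty Z_U\Bigr)_{h\Gamma}.$$
It is bounded below, and $\psi-g^n$ is zero on its mod $p$ homology. The telescope of $\psi-g^n$ then has no mod $p$ homotopy. In other words, $\psi-g^n$ is locally nilpotent on mod $p$ homotopy groups. This property passes through fibration sequences, so it holds for $D_nZ_U$, and by Section~\ref{S: Embedding} also for $T_kD_nZ_{(-)}$.

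Let $A=S^3\cup_pe^4$. The functor $\map_*(A,-)$ computes mod $p$ homotopy in degrees $\ge4$. It commutes with $P_n$ and $T_k$, and it takes $X_U\to Z_U$ to an equivalence. By the convergence theorem for spaces, we obtain, for $k$ large compared with $n$,
$$\map_*\left(A,P_n\Ebar(M,N\times V)\right)\simeq T_k\map_*\left(A,P_nZ_{(-)}(W)\right).$$
So $\psi$ acts on the mod $p$ homotopy spectral sequence, and $\psi-g^n$ is locally nilpotent on column $n$. If $p-1$ does not divide $r$, then $g^{n+r}-g^n$ is a unit mod $p$, and so $\psi-g^n$ is invertible on column $n+r$. Hence $d^r=0$. This proves (1).

Now let $N$ be tame and simply connected. The spaces $\calP^0_G$ then have homology of finite type. By \eqref{E: Coend}, so do the stable layers, and by the description above the higher homotopy groups of the unstable layers are finitely generated. Any one rational differential involves only finitely many homotopy groups of fibers in the tower, and finitely many maps between them. For all large $p$, these groups and the cokernels of these maps have no $p$-torsion. The differential then has the same rank mod $p$ as it has rationally. Taking $p>r+1$, we deduce (2) from (1).
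\end{proof}

\end{document}
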